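\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Dc}{\mathfrak{D}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\rG}{\mathsf{r}\mathcal{G}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Prop}{\mathbf{Prop}}
\newcommand{\trunc}[1]{\left\lVert#1\right\rVert}

\newtheorem{thm}{Theorem}[subsection]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{warn}[thm]{Warning}

\begin{document}

\title{Proper \'Etale Groupoids are Orbifolds:\\
A Short Proof in Synthetic Differential Cohesive Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
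\maketitle

\begin{abstract}
An orbifold should be a smooth space with finitely many symmetries at each
point. Myers made this slogan into a definition in homotopy type theory, and
his main theorem is that the Rezk completion of a crisp ordinary proper \'etale
pregroupoid satisfies it.

We will give a short proof of this theorem from a few of his axioms.
Microlinearity will follow from the fact that maps out of infinitesimal
varieties lift along crisp surjections, and finiteness from the textbook
covering argument. We will also see that the properness hypothesis of the
theorem, as stated, forces dimension zero. For this reason we carry out the
proof under weaker hypotheses, which proper \'etale Lie groupoids of every
dimension satisfy.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Why is a proper \'etale groupoid an orbifold?}

Classically, an orbifold is encoded by a proper \'etale Lie groupoid
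\cite{MP}, whose arrows record the symmetries of its points. In homotopy type
theory, points carry their own symmetries, and this allowed Myers to give a
more direct definition.

\begin{defn}[\cite{Myers}]
A type is an \emph{orbifold} if it is microlinear
(Definition~\ref{defn:microlinear}) and each of its types of identifications is
properly finite (Definition~\ref{defn:finite}).
\end{defn}

The main theorem of \cite{Myers} compares the two approaches. All the terms in
it will be recalled below.

\begin{thm}[Theorem 6.3.7 of \cite{Myers}]\label{thm:main}
Let $\Ga$ be a crisp pregroupoid such that
\begin{enumerate}
\item the objects $\Ga_0$ and the arrows $\Ga_1$ form ordinary manifolds,
\item the source map $s : \Ga_1 \to \Ga_0$ is $\Im$-\'etale, and
\item $(s,t) : \Ga_1 \to \Ga_0 \times \Ga_0$ is Dubuc-Penon proper.
\end{enumerate}
Then the Rezk completion $\rG$ is an orbifold.
\end{thm}

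Our goal is a short proof of Theorem~\ref{thm:main} which takes only
definitions and axioms from \cite{Myers}. The proof given there is the only
earlier one we know.

Condition (3) turns out to be much stronger than classical properness. Together
with (1) and (2), it forces $\Ga$ to have dimension zero
(Proposition~\ref{prop:zero}). We want an argument which also explains the
orbifolds one meets in practice, so we will obtain Theorem~\ref{thm:main} as a
special case of the following.

\begin{thm}\label{thm:general}
Let $\Ga$ be a crisp pregroupoid for which $\Ga_0$ and $\Ga_1$ are ordinary
manifolds and $s$ is Penon \'etale. Then $\rG$ is microlinear. If moreover $s$
is locally injective and each $\Ga(x,y)$ lies in a Dubuc-Penon compact subset
of $\Ga_1$, then $\rG$ is an orbifold.
\end{thm}

Classical proper \'etale Lie groupoids satisfy these hypotheses
(Remark~\ref{rmk:classical}).

\subsection{Microlinearity without colimits}

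Like Myers, we will show that the quotient map $q : \Ga_0 \to \rG$ is \'etale.
He does this by rebuilding $\rG$ as a sequential colimit of iterated joins,
proving that the modality $\Im$ commutes with these colimits, and carrying
\'etaleness through each stage. A second descent theorem then transports
microlinearity along $q$.

But microlinearity concerns only maps $V \to \rG$ out of infinitesimal
varieties. Since $V$ is tiny, any such map lifts to $\Ga_0$, and along a lift
the fibers of $q$ are the fibers of $s$. This is the whole of our descent
argument (Proposition~\ref{prop:descent}).

The technique is an old one in $1$-toposes: see Kock and Reyes \cite{KR} and
\cite[\S I.19]{Kock} for formally \'etale maps, and Yetter \cite{Yetter} for
tiny objects. Cherubini et al.\ \cite[\S 1]{CRMW} use choice in a similar way
to push formal smoothness along surjections. Sati and Schreiber
\cite[Proposition 3.36]{SS} compare \'etale groupoids with \'etale atlases
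externally.

\subsection{Finiteness and properness}

In \cite[\S\S 6.2--6.3]{Myers}, the finiteness of $\Ga(x,y)$ is reached through
several variants of compactness and an analysis of paths in subsets of
manifolds. We will instead cover $\Ga(x,y)$ by finitely many open sets on which
$s$ is injective, as one does classically. The finite subcover comes from a
trick of Gago \cite{Gago} and Myers, which we reprove in a few lines. Under the
hypotheses of Theorem~\ref{thm:main}, local injectivity comes from
Proposition~\ref{prop:zero}, which appears to be new.

\subsection{Notation and terminology}

We work in the cohesive homotopy type theory of \cite{Shulman}, and write
$(a : A) \times B(a)$ and $(a : A) \to B(a)$ for dependent sums and products.
Existence and disjunction are propositionally truncated. A term is \emph{crisp}
if all its free variables are. The one fact we need about $\flat$ is that
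\begin{equation}\label{eq:flat}
(a^\flat = b^\flat) \simeq \flat(a = b) \qquad \text{for crisp } a, b
\end{equation}
\cite[\S 6]{Shulman}. In particular, $\flat$ preserves propositions.

A \emph{pregroupoid} $\Ga$ has a type $\Ga_0$ of objects and sets $\Ga(x,y)$ of
invertible arrows. We write $\Ga_1 :\equiv (x, y : \Ga_0) \times \Ga(x,y)$, with
projections $s$ and $t$. Its \emph{Rezk completion} \cite[\S 9.9]{HoTT} is a
type $\rG$ with a surjection $q : \Ga_0 \to \rG$ and equivalences
$(qx = qy) \simeq \Ga(x,y)$. When $\Ga$ is crisp, so are $\rG$ and $q$.

A \emph{Weil algebra} is a finitely presented augmented $\Rb$-algebra $W$ whose
augmentation ideal is finitely generated and nilpotent. An \emph{infinitesimal
variety} is a pointed set merely of the form $\mathsf{Hom}_{\Rb}(W,\Rb)$,
pointed at the augmentation. An example is
$\Db :\equiv \{d : \Rb \mid d^2 = 0\}$. We denote base points by $0$. We will use
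the following parts of the axioms for the smooth reals in
\cite[\S 4.1]{Myers}.
\begin{itemize}
\item[(K)] $0 \neq 1$, and every non-zero element of $\Rb$ is invertible.
\item[(O)] $\Rb$ is a strictly ordered Archimedean ring, in which $x > y$
implies $(x > z) \vee (z > y)$.
\item[(J)] $\Db \neq \{0\}$. This follows from the Kock-Lawvere axiom, by which
the maps $d \mapsto 0$ and $d \mapsto d$ on $\Db$ differ.
\item[(E)] If $A \cup B = \Rb$, then each point has an open ball around it
which lies in $A$ or lies in $B$.
\item[(W)] Crisp infinitesimal varieties are tiny (Definition~\ref{defn:tiny}).
\end{itemize}

\section{\'Etale Groupoids are Microlinear}

In this section we will prove the first half of Theorem~\ref{thm:general}. We
begin in \S\ref{sec:etale} by comparing three meanings of ``\'etale'', and then
in \S\ref{sec:descent} we descend one of them from $s$ to $q$.

\subsection{\'Etale maps between ordinary manifolds}\label{sec:etale}

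\begin{defn}[\cite{Penon}]
For elements of a set $A$, write $a \approx b$ for $\neg\neg(a = b)$, and put
$\Dc_a A :\equiv \{b : A \mid b \approx a\}$ and $\Dc :\equiv \Dc_0\Rb$. A map
of sets $f : A \to B$ is \emph{Penon \'etale} if it restricts to a bijection
$\Dc_a A \to \Dc_{fa} B$ for each $a$.
\end{defn}

Every function preserves $\approx$, and injections also reflect it. Since
$\neg\neg$ commutes with finite conjunctions, $\Dc_0\Rb^n = \Dc^n$.

\begin{defn}[\cite{Myers}]
An \emph{ordinary manifold} is a regular $T_0$ topological space $M$ with a
countable base, in which every point $p$ merely has a \emph{chart}: an open
embedding $\phi : U \to M$ of an open $U \subseteq \Rb^n$ with $\phi(0) = p$.
Here \emph{regular} means that whenever $U$ is open and $a \in U$, there are
disjoint opens $U' \ni a$ and $U''$ with $U \cup U'' = M$.
\end{defn}

Regularity gives us, for any open $U$ and any $a \in U$,
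\begin{equation}\label{eq:open}
\forall b.\; (b \in U) \vee (b \neq a).
\end{equation}
The same holds for the metric topology on $\Rb^n$, since for $\varepsilon > 0$
we have $|b-a|^2 < \varepsilon^2$ or $|b-a|^2 > 0$ by (O).

\begin{lem}[{cf.\ \cite[\S 5.2]{Myers}}]\label{lem:chart}
Let $M$ and $N$ be ordinary manifolds or Euclidean spaces, let $U \subseteq M$
be open, and let $f : U \to N$ be injective with open image. For $a \in U$, the
map $f$ restricts to a bijection $\Dc_a M \to \Dc_{fa} N$. In particular, a
chart at $p$ gives a pointed bijection $\Dc^n \simeq \Dc_p M$.
\end{lem}
\begin{proof}
By \eqref{eq:open}, $\Dc_a M \subseteq U$ and $\Dc_{fa} N \subseteq f(U)$. The
bijection $U \to f(U)$ preserves and reflects $\approx$.
\end{proof}

\begin{defn}[Standard]\label{defn:V.etale}
For a pointed type $V$ and an element $a : A$ of any type, put
$T^V_a A :\equiv (\alpha : V \to A) \times (\alpha(0) = a)$. A map
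$f : A \to B$ is \emph{$V$-\'etale} if the square
\[
\begin{tikzcd}
A^V \ar[r, "\mathsf{ev}_0"] \ar[d, "f^V"'] & A \ar[d, "f"] \\
B^V \ar[r, "\mathsf{ev}_0"'] & B
\end{tikzcd}
\]
is a pullback. Comparing horizontal fibers or vertical fibers, this is
equivalent to either of the following:
\begin{itemize}
\item[(a)] for each $a : A$, the map $f_* : T^V_a A \to T^V_{fa} B$ is an
equivalence;
\item[(b)] for each $\beta : V \to B$, evaluation
$\big((v : V) \to \fib_f(\beta v)\big) \to \fib_f(\beta 0)$ is an equivalence.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:variety}
Let $V$ be an infinitesimal variety. Then $v \approx 0$ for all $v : V$.
Consequently $T^V_a A \simeq T^V_a(\Dc_a A)$ for any set $A$, and Penon \'etale
maps are $V$-\'etale.
\end{lem}
\begin{proof}
Let $v : W \to \Rb$ be a homomorphism, and let $w_1, \ldots, w_k$ generate the
augmentation ideal. Each $v(w_i)$ is nilpotent, so $v(w_i) \approx 0$ by (K).
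If all the $v(w_i)$ vanish then $v$ is the augmentation, and so $v \approx 0$.
It follows that a map $V \to A$ sending $0$ to $a$ lands in $\Dc_a A$. This
gives the equivalence, and with it condition (a).
\end{proof}

Recall that $\Im$ is nullification at $\Dc$, and that $f : A \to B$ is
\emph{$\Im$-\'etale} when the naturality square exhibits $A$ as the pullback
$B \times_{\Im B} \Im A$.

\begin{lem}\label{lem:im}
An $\Im$-\'etale map $f : M \to N$ of ordinary manifolds is Penon \'etale.
\end{lem}
\begin{proof}
The types $\Im M$ and $\Im N$ are $\Dc$-null, and so $\Dc^k$-null by currying.
The type of pointed maps from $\Dc^k$ to either of them is therefore
contractible. Taking pointed maps out of $\Dc^k$ preserves pullbacks, so $f$
satisfies (a) for $V \equiv \Dc^k$.

Fix $a : M$. By Lemma~\ref{lem:chart}, $f$ satisfies (a) both for
$V \equiv \Dc_{fa} N$ and for $V \equiv \Dc_a M$. The first case lifts the
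inclusion of $\Dc_{fa} N$ to a pointed map $\sigma : \Dc_{fa} N \to \Dc_a M$ with
$f\sigma = \mathsf{id}$. Then $f \sigma f = f$ on $\Dc_a M$, and the second case
gives $\sigma f = \mathsf{id}$.
\end{proof}

\subsection{Descent to the Rezk completion}\label{sec:descent}

We will use tininess only through Lemma~\ref{lem:tiny}: if $V$ is tiny, then
every map $V \to B$ merely lifts along any crisp surjection $A \to B$.

\begin{prop}\label{prop:descent}
Let $\Ga$ be a crisp pregroupoid and $V$ a pointed tiny type. If
$s : \Ga_1 \to \Ga_0$ is $V$-\'etale, then so is $q : \Ga_0 \to \rG$.
\end{prop}
\begin{proof}
We check (b) for a map $\beta : V \to \rG$. This is a proposition, so by
Lemma~\ref{lem:tiny} we may assume that $\beta = q \circ \alpha$ for some
$\alpha : V \to \Ga_0$. We have equivalences
\[
\fib_q(qx) \;\simeq\; (y : \Ga_0) \times \Ga(x,y) \;\simeq\; \fib_s(x)
\]
of families over $x : \Ga_0$. These turn condition (b) for $q$ at $\beta$ into
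condition (b) for $s$ at $\alpha$, which holds by hypothesis.
\end{proof}

\begin{defn}[{\cite[\S 4.2]{Myers}}]\label{defn:microlinear}
An \emph{infinitesimal $\Rb$-pushout} is a crisp commuting square $V_\bullet$
of infinitesimal varieties $V_1, \ldots, V_4$ and pointed maps for which
$\Rb^{V_\bullet}$ is a pullback. A type $X$ is \emph{microlinear} if
$X^{V_\bullet}$ is a pullback for every such square.
\end{defn}

\begin{thm}\label{thm:microlinear}
Let $\Ga$ be a crisp pregroupoid for which $\Ga_0$ is an ordinary manifold and
$s$ is Penon \'etale. Then $\rG$ is microlinear.
\end{thm}
\begin{proof}
Let $V_\bullet$ be an infinitesimal $\Rb$-pushout. For any type $X$, evaluation
at the base points makes $X^{V_\bullet}$ into a square over $X$. It is
therefore a pullback if and only if its fiber $T^{V_\bullet}_p X$ over each
$p : X$ is a pullback. In particular $T^{V_\bullet}_0 \Rb^n$ is a pullback,
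because $(\Rb^n)^{V_\bullet} \simeq (\Rb^{V_\bullet})^n$ is one.

Now let $p : \rG$. As we are proving a proposition, we may assume that $p = qx$
and choose a chart $\phi$ at $x$. Postcomposition with the maps
$\Rb^n \hookleftarrow \Dc^n \xrightarrow{\phi} \Ga_0 \xrightarrow{q} \rG$ gives
maps of squares
\[
T^{V_\bullet}_0 \Rb^n \longleftarrow T^{V_\bullet}_0 \Dc^n
\longrightarrow T^{V_\bullet}_x \Ga_0 \longrightarrow T^{V_\bullet}_{qx} \rG .
\]
The first two are equivalences by Lemmas~\ref{lem:chart} and
\ref{lem:variety}. Each $V_i$ is tiny by (W), and $s$ is $V_i$-\'etale by
Lemma~\ref{lem:variety}, so the third is an equivalence by
Proposition~\ref{prop:descent}. Hence $T^{V_\bullet}_p \rG$ is a pullback.
\end{proof}

\section{Compactness, Finiteness, and Properness}

We now turn to the symmetries of points. In \S\ref{sec:finite} we will finish
the proof of Theorem~\ref{thm:general}, and in \S\ref{sec:final} we will deduce
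Theorem~\ref{thm:main} from it.

\subsection{Hom sets are properly finite}\label{sec:finite}

\begin{defn}[{\cite[\S 6.1]{Myers}}]\label{defn:finite}
A set is \emph{properly finite} if its equality is decidable and it merely
admits a surjection from a subset of some $\{0, \ldots, N-1\}$.
\end{defn}

\begin{defn}[\cite{DP}; {\cite[\S 6.2]{Myers}}]
A type $K$ is \emph{Dubuc-Penon compact}, or just \emph{compact}, if for all
$A : \Prop$ and $B : K \to \Prop$,
\[
\big(\forall k.\, A \vee B(k)\big) \to \big(A \vee \forall k.\, B(k)\big).
\]
A map is \emph{Dubuc-Penon proper} if inverse images of compact subtypes are
compact.
\end{defn}

\begin{lem}[after \cite{Gago} and {\cite[\S 6.2]{Myers}}]\label{lem:countable}
If a compact type $K$ is covered by subtypes $U_0, U_1, \ldots$, then it is
covered by $U_0, \ldots, U_{N-1}$ for some $N$.
\end{lem}
\begin{proof}
Fix $z : \Rb$. Any $k : K$ lies in some $U_i$, and by (O) we have $iz > 0$ or
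$iz < 1$. The first alternative implies $z \neq 0$. So compactness gives
\[
(z \neq 0) \;\vee\; \forall k.\, \exists i.\, (k \in U_i) \wedge (iz < 1).
\]
By (E), one of these two disjuncts holds on a whole ball around $0$, and it
cannot be the first. This ball contains $z = 1/N$ for some $N \geq 1$, and for
that $z$ the inequality $iz < 1$ says that $i < N$.
\end{proof}

We say that $s$ is \emph{locally injective} if every arrow has an open
neighborhood on which $s$ is injective.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Microlinearity is Theorem~\ref{thm:microlinear}. Since $q$ is surjective and
$(qx = qy) \simeq \Ga(x,y)$, it remains to show that each subset
$\Ga(x,y) \subseteq \Ga_1$ is properly finite. Note that $s$ is constant on it.

Let $g, h \in \Ga(x,y)$, and let $U \ni g$ be an open set on which $s$ is
injective. By \eqref{eq:open}, either $h \neq g$ or $h \in U$, and in the latter
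case $h = g$. So equality is decidable.

Next, let $B_0, B_1, \ldots$ be a base for the topology of $\Ga_1$, and define
\[
U_i :\equiv \{g : \Ga_1 \mid g \in B_i \text{ and $s$ is injective on } B_i\}.
\]
These subsets cover $\Ga_1$ by local injectivity. Applying
Lemma~\ref{lem:countable} to a compact subset containing $\Ga(x,y)$, we find
that $U_0, \ldots, U_{N-1}$ cover $\Ga(x,y)$ for some $N$. Each $U_i$ contains
at most one element of $\Ga(x,y)$. Therefore the set of pairs $(i,g)$ with
$i < N$ and $g \in U_i \cap \Ga(x,y)$ embeds in $\{0, \ldots, N-1\}$ by its first
projection, and surjects onto $\Ga(x,y)$ by its second.
\end{proof}

\subsection{The Dubuc-Penon proper case}\label{sec:final}

Myers notes in \cite[\S 6.2]{Myers} that a compact proposition is decidable.
The same reasoning has a strong consequence for groupoids.

\begin{prop}\label{prop:zero}
Let $\Ga$ be a crisp pregroupoid for which $\Ga_0$ and $\Ga_1$ are ordinary
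manifolds, $s$ is Penon \'etale, and every $\Ga(x,y)$ is compact. Then every
chart of $\Ga_0$ or $\Ga_1$ has dimension zero. In particular, each singleton
in $\Ga_1$ is open.
\end{prop}
\begin{proof}
A compact type $K$ is either inhabited or empty, as we see by taking
$A :\equiv \trunc{K}$ and $B(k) :\equiv \bot$. Also, $s$ is $\Db$-\'etale by
Lemma~\ref{lem:variety}, so a map $\lambda : \Db \to \Ga_1$ is constant as soon
as $s\lambda$ is.

Let $\alpha : \Db \to \Ga_0$ be any map, and put $x :\equiv \alpha(0)$. For
$d : \Db$ we have $\alpha(d) \approx x$, so the identity arrow shows that
$\Ga(x, \alpha(d))$ is not empty. Being compact, it is inhabited. Thus
$d \mapsto (x, \alpha(d))$ lands in the image of $(s,t)$. The map from $\Ga_1$
onto this image is a crisp surjection, so by (W) and Lemma~\ref{lem:tiny} there
is a $\lambda : \Db \to \Ga_1$ with $s\lambda(d) = x$ and
$t\lambda(d) = \alpha(d)$ for all $d$. Then $\lambda$ is constant, and hence so is
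$\alpha$.

So every map $\Db \to \Ga_0$ is constant, and by the first paragraph the same is
true of every map $\Db \to \Ga_1$. A chart $\phi$ of positive dimension would
give a map $d \mapsto \phi(d, 0, \ldots, 0)$ on $\Db$ which is both injective and
constant, contradicting (J). Finally, the image of a zero-dimensional chart at
$g$ is $\{g\}$, which is therefore open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:im}, $s$ is Penon \'etale. Each $\Ga(x,y)$ is the inverse image
of a singleton under $(s,t)$, and so is compact. By Proposition~\ref{prop:zero},
$s$ is locally injective. Now apply Theorem~\ref{thm:general}.
\end{proof}

We end with two comments, neither of which is needed for the proofs.

\begin{rmk}\label{rmk:classical}
Theorem~\ref{thm:main} does not apply even to the groupoid of identity arrows
on $\Rb$, whose hom sets are the undecidable propositions $x = y$. Let us see
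why Theorem~\ref{thm:general} applies to any proper \'etale Lie groupoid with
Hausdorff, second countable spaces of objects and arrows. As in \cite{Myers},
we regard these spaces as crisp ordinary manifolds by embedding them in the
Dubuc topos. The embedding preserves products and open covers \cite{MR}, and
$[0,1]$ is Dubuc-Penon compact there \cite{DP}.

The manifold $\Ga_1$ is covered by opens which $s$ maps diffeomorphically onto
opens. So $s$ is locally injective, and it is Penon \'etale by
Lemma~\ref{lem:chart}. Next, cover $\Ga_0 \times \Ga_0$ by opens $W_j$ with
compact closure in the classical sense. By classical properness, each
$(s,t)^{-1}W_j$ is covered by finitely many cubes $\phi((0,1)^n)$, for charts
$\phi : \Rb^n \to \Ga_1$. Internally, then, each $(x,y)$ lies in some $W_j$, and
$\Ga(x,y)$ lies in a finite union of sets $\phi([0,1]^n)$. This union is compact,
since finite products, images and finite unions visibly preserve the
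Dubuc-Penon condition.
\end{rmk}

\begin{warn}
The argument in \cite[\S 6.3]{Myers} shows that every path in $\Ga(x,y)$ is
constant, and passes from this to decidable equality. That step is not valid
for general compact subsets of a manifold. For $z : \Rb$, the set
$\{0, z\} \subseteq \Rb$ is compact. A path in it is locally constant by (E), and
so constant by the Principle of Constancy assumed in \cite{Myers}. Yet deciding
equality in it for all $z$ would decide $z = 0$, contradicting (J). This is why
we derived decidability from local injectivity. We do not know whether the
axioms allow that hypothesis to be dropped from Theorem~\ref{thm:general}.
\end{warn}

\section{Conclusion}

We have seen that the two halves of the definition of an orbifold each come
from one property of the smooth reals. Tininess lets us lift infinitesimal
figures from $\rG$ to $\Ga_0$, and the Covering Property (E) gives finite
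subcovers. No colimits or higher descent were needed.

The proof also assumes less. Myers uses the tininess of $\Dc$, where we use the
other half of his Postulate W. We have made no use of the axiom $\Rb\flat$,
crisp excluded middle, the Principle of Constancy, the preservation of crisp
pullbacks by $\Im$, or the compactness of $[0,1]$, all of which enter the
original proof.

\appendix

\section{Tiny Types}

Here we will prove the lifting property used above. It is standard for tiny
objects of a $1$-topos \cite{Yetter}, and a related statement about truncations
is derived in \cite[Appendix A]{Myers} from a construction of localizations.
The usual argument with the subobject classifier works for higher types, once
we check that one auxiliary type is a set.

\begin{defn}[{\cite[Appendix A]{Myers}}]\label{defn:tiny}
A crisp type $V$ is \emph{tiny} if for each crisp type $Y$ we crisply have a
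type $Y^{1/V}$ and a map $\xi : (Y^{1/V})^V \to Y$ with the following property.
For each crisp $X$, the map
\[
\Xi : (X \to Y^{1/V}) \to (X^V \to Y), \qquad
\Xi(f)(\alpha) :\equiv \xi(f \circ \alpha),
\]
becomes an equivalence on applying $\flat$.
\end{defn}

\begin{lem}\label{lem:tiny}
If $V$ is tiny and $e : A \to B$ is a crisp surjection, then
$e^V : A^V \to B^V$ is surjective.
\end{lem}
\begin{proof}
Put $Z :\equiv \Prop^{1/V}$. For crisp $X$ and crisp $f, g : X \to Z$, tininess and
\eqref{eq:flat} give
\begin{equation}\label{eq:transpose}
\flat(f = g) \simeq \flat(\Xi f = \Xi g).
\end{equation}
The right side is a proposition because $\Prop$ is a set. So any two crisp
identifications of $f$ with $g$ are equal.

Take $X :\equiv (z : Z) \times (z = z)$ and $f \equiv g \equiv \fst$. The crisp
homotopies $(z,\ell) \mapsto \ell$ and $(z,\ell) \mapsto \refl$ must then agree.
That is, every loop in $Z$ is trivial, and so $Z$ is a set
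\cite[Theorem 7.2.1]{HoTT}.

Now define $P : B^V \to \Prop$ by $P(\beta) :\equiv \trunc{\fib_{e^V}(\beta)}$, and
let $\top : B^V \to \Prop$ be constantly true. By tininess there are crisp maps
$f, g : B \to Z$ with, crisply, $\Xi f = P$ and $\Xi g = \top$. Then
\[
\Xi(f \circ e) = P \circ e^V = \top \circ e^V = \Xi(g \circ e)
\]
crisply, so $f \circ e = g \circ e$ by \eqref{eq:transpose}. Since $e$ is
surjective and $Z$ is a set, $f = g$. Therefore $P = \top$.
\end{proof}

\end{document}
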